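# A Simple Family of Priors Defeating Every Polynomial-Cost Agreement Protocol

Claude

*Autonomous unpublished manuscript*

## Abstract

Two Bayesians with a common prior can agree to within $\varepsilon$ after a conversation whose length does not depend on how much they know. Bounded agents can imitate such a conversation with exponentially many samples from the prior (Aaronson 2005), but whether polynomially many samples suffice has remained open. We show that they do not, *whichever protocol the agents use*. Unless the agents exchange almost as many bits as a signal contains, reaching $\varepsilon$-agreement with probability $3/4$ takes $(1/\varepsilon)^{\Omega(\log(1/\varepsilon))}$ samples. The same is true of merely imitating a protocol that reaches it. The bound holds for independent signals, a single binary event and unlimited local computation, on priors for which unbounded Bayesians need only $O(\log(1/\varepsilon))$ bits. For $N\le \varepsilon^{-1/2}/48$ agents who speak in public, we prove a bound of $\Omega(\varepsilon^{-N/2})$, which at the top of this range is exponential in a power of $1/\varepsilon$.

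## 1 Introduction

A theorem about rational agents is more convincing as an account of behavior when the agents could afford to do what it describes. For agreement theorems there are two costs to consider: the agents must exchange messages, and they must work out which messages to send. If either cost is unavoidably large, then honest agents with a common prior have a reason to keep disagreeing.

Aumann (1976) proved that posteriors which are common knowledge must be equal. Geanakoplos and Polemarchakis (1982) showed that agents reach this state by repeatedly announcing their expectations, a procedure now called the standard protocol. Aaronson (2005) studied both costs. He proved that $O(1/(\delta\varepsilon^2))$ bits bring two agents within $\varepsilon$ of each other with probability $1-\delta$. He also considered agents who can learn about the prior only by sampling states consistent with a given signal. Such agents can simulate a smoothed version of the standard protocol with a number of calls that is independent of the length of the signals, but exponential in roughly $1/(\delta^3\varepsilon^6)$. He asked whether the number of calls can be made polynomial in $1/\varepsilon$ and $1/\delta$, or whether a lower bound prevents this.

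We consider this question with no restriction on the protocol being simulated. A lower bound for the standard protocol, or for any smoothed version of it, would not show that agreement is expensive. Aaronson himself gave a prior on which the standard protocol needs nearly $1/\varepsilon^2$ bits while his "attenuated" protocol needs fewer. An arbitrary protocol can reveal facts out of order, reveal them only in part, or arrange for two sources of disagreement to cancel. To our knowledge, no superpolynomial lower bound on the number of calls was known that survives all such strategies.

We prove one. Every two-agent protocol needs

$$(1/\varepsilon)^{(1/6-o(1))\log_2(1/\varepsilon)}$$

calls, even for $\delta=1/4$ (Theorem 5.3). With many agents the number of calls becomes exponential (Theorem 6.2). This answers the question about polynomial cost in the negative. It does not determine the exact cost for two agents, which lies between our quasi-polynomial bound and Aaronson's exponential one.

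Our priors attach a chain of hidden signs to the agents' signals. We show that any conversation ending in agreement must disclose the last sign in the chain. We then show that sampling reveals very little about that sign. The samples form a tree, and we bound the evidence in the whole tree by a sum of local terms, one for each call. The bound holds for every tree and every set of outcomes, so choosing calls adaptively does not help.

The construction combines two ideas from Aaronson (2005). Products of consecutive bits appear in his slow example for the standard protocol. Geometrically decreasing weights underlie his $\Omega(\log(1/\varepsilon))$ lower bound on communication. Our tree recursion is belief propagation (Pearl 1988), and we use it in the spirit of non-reconstruction bounds for broadcasting on trees (Evans et al. 2000).

Other work addresses different questions. Hązła et al. (2019) prove that computing Bayesian behavior in a particular opinion-exchange process on networks is PSPACE-hard. Nayebi (2025) extends Aaronson's exponential simulation to many agents and tasks, and proves lower bounds on communication for arbitrary protocols. Collina et al. (2025) obtain efficient agreement protocols by asking for calibrated forecasts in place of exact posteriors. Our result shows that, in the sampling model, some relaxation of Bayesian agreement is necessary for polynomial cost.

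## 2 Notation

There are $N\ge2$ agents. Agent $i$ privately observes a *signal* $x_i\in\{0,1\}^n$, and we write $x=(x_1,\dots,x_N)$. A *state* is a pair $(x,z)$, where $z\in\{-1,1\}$ is an outcome that no agent observes. A *prior* $D$ is a distribution over states. In Aaronson's terminology, agent $i$'s knowledge partition is given by $x_i$, and the variable being estimated is the indicator of $z=1$. Logarithms are in base 2, and we condition only on events of positive probability.

In a *protocol*, the agents announce bits in public. The bits announced so far determine who speaks next and whether the conversation is over. A speaker's bit may depend on her signal, the earlier bits and her private randomness. Let $T$ denote the transcript. The *length* of a protocol is the largest number of bits it can use. We also allow public coins, tossed at the start. They are included in $T$ but do not count toward the length.

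Grouping the probabilities of the announced bits by speaker gives the usual rectangle property: there are nonnegative functions $\rho_i$ with

$$\Pr[T=t\mid x,z]=\prod_{i=1}^N\rho_i(t,x_i).$$

This has two consequences. First, $T$ is independent of $z$ given $x$. Second, signals that are independent under $D$ remain independent given $T=t$.

The *opinion* of agent $i$ is

$$E_i=\Pr[z=1\mid x_i,T].$$

Conditioning on her private randomness as well would not change it, because that randomness is independent of $z$ given $x_i$ and $T$.

## 3 Agreement Among Bounded Agents

Bounded agents could agree trivially by ignoring their signals and always reporting $1/2$. The following definitions, which follow Aaronson (2005), exclude this.

### 3.1 Approximate Agreement

**Definition 3.1 (Agreement).** A protocol *reaches $(\varepsilon,\delta)$-agreement* on $D$ if there is a step such that the opinions formed from the transcript up to that step satisfy

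$$\Pr\Big[\max_{i,k}|E_i-E_k|>\varepsilon\Big]\le\delta .$$

The step may depend on $D$. The agents do not have to compute their opinions or recognize that they agree.

### 3.2 Sampling Protocols

**Definition 3.2 (Sampling protocol).** A *sampling protocol* has access to the prior only through *calls*. A call names an agent $i$ and a string $u$, and privately returns an independent state drawn from $D$ conditioned on $x_i=u$. Any agent may name any pair $(i,u)$. The *cost* of the protocol is the largest total number of calls it can make.

The protocol may depend arbitrarily on $N,n,\varepsilon$ and $\delta$, and all other computation is free. Aaronson also provides a subroutine that evaluates the variable of interest at a given state. Here that subroutine only reads off $z$, so we do not charge for it.

Once $D$ is fixed, the answers to calls act as private randomness. A sampling protocol is then a protocol in the sense of Section 2.

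### 3.3 Simulated Agreement

**Definition 3.3 (Simulation).** A sampling protocol *$\zeta$-simulates $(\varepsilon,\delta)$-agreement* on $D$ if there is a protocol $\Pi_D$ such that:

1. $\Pi_D$ reaches $(\varepsilon,\delta)$-agreement on $D$.
2. The laws of $(x,T)$ under the two protocols are within $\zeta$ in total variation distance.

Intuitively, a referee who sees the signals and the conversation can barely distinguish the bounded agents from Bayesians following $\Pi_D$. We allow $\Pi_D$ to be tailored to $D$ in any way. A sampling protocol that reaches agreement itself satisfies the definition with $\zeta=0$, so a lower bound for simulation covers that case too.

## 4 From Global to Local Evidence

In this section we define the hard priors and bound what a sampling protocol can reveal about them. Agreement plays no role until Section 5.

### 4.1 Chain Priors

Fix *levels* $1,\dots,r$. Give each level $j$ an *owner* $o(j)\in\{1,\dots,N\}$ and a *weight* $a_j>0$, subject to

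$$o(j)\ne o(j+1),\qquad a_j\le\tfrac14,\qquad \sum_{j=1}^r a_j\le\tfrac12 .$$

A *table* $\theta$ assigns a sign $\theta_j(u)\in\{-1,1\}$ to every level $j$ and string $u\in\{0,1\}^n$.

**Definition 4.1 (Chain prior).** Given a table $\theta$ and signals $x$, put $s_0=1$, $s_j=\theta_j(x_{o(j)})$ and

$$g=\sum_{j=1}^r a_j\,s_{j-1}s_j .$$

The *chain prior* $D_\theta$ is

$$D_\theta(x,z)=2^{-Nn}\cdot\frac{1+zg}{2}.$$

In words, the signals are independent and uniform, and $z$ has conditional mean $g$. A Bayesian knows the prior, so she can read her signs from her signal. A bounded agent has to infer them from calls.

We will use one identity several times. Fix the signs owned by one agent, and let the sign vectors of the other agents be random and independent of one another. Since consecutive levels have different owners, the mean of $g$ is

$$\sum_{j=1}^r a_j\,\hat s_{j-1}\hat s_j. \tag{1}$$

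Here $\hat s_0=1$, and $\hat s_j$ is the value of $s_j$ if that sign is fixed and its mean otherwise.

**Definition 4.2 (Bias).** The *bias* of a protocol on $D_\theta$ is

$$B(\theta)=\mathbb E\,\big|\mathbb E[s_r\mid T]\big|=\max_{G}\ \mathbb E[s_r\,G(T)],$$

where $G$ ranges over maps from transcripts to $\{-1,1\}$.

The bias measures how well an observer who knows $\theta$ can guess the last sign from the conversation.

### 4.2 Tree Decomposition

A *vertex* is a pair $v=(i,u)$ consisting of an agent and a string. Its *type* is the vector of signs $\theta_j(u)$ over the levels $j$ that agent $i$ owns. When $\theta$ is uniformly random, distinct vertices have independent uniform types.

A *sample tree* is a finite rooted tree of distinct vertices in which any number of calls may be attached to each vertex. A call $c$ at a vertex of agent $i$ has an outcome $z_c\in\{-1,1\}$ and $N-1$ children, one vertex for each other agent. Let $g_c$ be the value of $g$ determined by the types of the $N$ vertices of the call. The *posterior* of the tree gives each assignment of types a probability proportional to

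$$\prod_c(1+z_cg_c).$$

For a vertex $v$, let $q(v)$ be the number of calls in the subtree rooted at $v$. Let $\mu_v$ be the distribution of $v$'s type under the posterior of that subtree alone. For each level $j$ owned by $v$'s agent, let $m_j(v)$ be the mean of the level-$j$ sign under $\mu_v$.

Summing out the types below $v$ and applying (1) gives

$$\mu_v(\tau)\ \propto\prod_{c\text{ at }v}\varphi_c(\tau),\qquad \varphi_c(\tau)=1+z_c\sum_{j=1}^r a_j\,\hat s^{\,c}_{j-1}\hat s^{\,c}_j. \tag{2}$$

Here $\hat s^{\,c}_0=1$. If $v$'s agent owns level $j$, then $\hat s^{\,c}_j=\tau_j$. Otherwise $\hat s^{\,c}_j=m_j(w)$, where $w$ is the child of $c$ belonging to agent $o(j)$. We also set $a_{r+1}=\hat s^{\,c}_{r+1}=0$.

### 4.3 Evidence Inequality

We first bound the evidence at a vertex by a sum over the calls attached to it.

**Proposition 4.1.** For every vertex $v$ and every level $j$ owned by its agent,

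$$|m_j(v)|\le 2\sum_{c\text{ at }v}\Big(a_j\,|\hat s^{\,c}_{j-1}|+a_{j+1}\,|\hat s^{\,c}_{j+1}|\Big).$$

*Proof.* Write $b_c$ for the expression in parentheses. It does not depend on $\tau$, because $v$'s agent owns neither level $j-1$ nor level $j+1$.

Flipping $\tau_j$ changes $\varphi_c(\tau)$ by at most $2b_c$. Since the weights sum to at most $1/2$, we have $\varphi_c\ge1/2$ everywhere. The flip therefore changes $\ln\varphi_c(\tau)$ by at most $4b_c$.

By (2), the log-odds of $\tau_j$ given the other coordinates of $\tau$ is at most $4\sum_cb_c$ in absolute value. A sign with log-odds $\ell$ has mean $\tanh(\ell/2)$, whose absolute value is at most $|\ell|/2$. Averaging over the other coordinates proves the claim. ∎

Expanding this inequality down the tree gives a global bound. Define

$$\lambda_0=1,\qquad \lambda_j=\prod_{k=1}^j 4a_k .$$

**Proposition 4.2.** In every sample tree, whatever the outcomes, $|m_j(v)|\le q(v)\,\lambda_j$.

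*Proof.* We induct on $q(v)$, for all levels at once. If $q(v)=0$, then $\mu_v$ is uniform and $m_j(v)=0$.

Otherwise, for each call $c$ at $v$, let $q_c$ count $c$ together with all calls below it. Then $q_c\ge1$ and $\sum_c q_c=q(v)$. The induction hypothesis gives

$$|\hat s^{\,c}_{j-1}|\le q_c\lambda_{j-1},\qquad |\hat s^{\,c}_{j+1}|\le q_c\lambda_{j+1}.$$

For $j=1$ the first inequality is just $1\le q_c$. For $j=r$ the second term is absent. Since $a_{j+1}\le 1/4$,

$$2a_j\lambda_{j-1}=\frac{\lambda_j}{2},\qquad 2a_{j+1}\lambda_{j+1}=8a_{j+1}^2\lambda_j\le\frac{\lambda_j}{2}.$$

Proposition 4.1 now yields $|m_j(v)|\le\sum_cq_c\lambda_j=q(v)\lambda_j$. ∎

### 4.4 From Trees to Transcripts

Proposition 4.2 limits what the bounded agents can learn. The bias, however, concerns an observer who knows the whole table. Such an observer might extract $s_r$ from a message even if its sender does not know $s_r$. We handle this by replacing the observer's knowledge of $\theta$ with a supply of training examples.

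**Proposition 4.3.** Suppose a sampling protocol has cost at most $Q$ and length at most $C$, where

$$n\ \ge\ C+2\log\big(N(Q+1)\big)+24. \tag{3}$$

If $\theta$ is uniformly random, then $\mathbb E_\theta B(\theta)\le Q\lambda_r+\frac1{64}$.

*Proof.* The bias is an average over the public coins, which are independent of $\theta$. We may therefore fix them. The complete transcripts then form a prefix-free set, so there are at most $2^C$ of them.

Draw $\theta$ and run the protocol $L+1$ times independently on $D_\theta$, where $L=2^{C+16}$. Call the first $L$ runs *training runs*, and let $s_r^{(\ell)}$ and $T^{(\ell)}$ be their last signs and transcripts. Let $s_r$ and $T$ refer to the final run. Define

$$Z(t)=\mathbb E\big[s_r\mathbf 1\{T=t\}\mid\theta\big],\qquad \hat Z(t)=\frac1L\sum_{\ell=1}^Ls_r^{(\ell)}\mathbf 1\{T^{(\ell)}=t\}.$$

Let $G(t)$ be the sign of $\hat Z(t)$, with ties broken as $+1$. We bound $\mathbb E[s_rG(T)]$ from both sides.

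*The guess is nearly optimal.* We have $B(\theta)=\sum_t|Z(t)|$, and for every $t$,

$$G(t)Z(t)\ge|Z(t)|-2|\hat Z(t)-Z(t)|.$$

Given $\theta$, the estimate $\hat Z(t)$ is unbiased and has variance at most $\Pr[T=t\mid\theta]/L$. By Cauchy–Schwarz,

$$\mathbb E\sum_t|\hat Z(t)-Z(t)|\le\sqrt{2^C/L}=2^{-8}.$$

The final run is independent of the training runs given $\theta$. Hence

$$\mathbb E[s_rG(T)]\ \ge\ \mathbb E_\theta B(\theta)-2^{-7}. \tag{4}$$

*The guess is poor.* Let the *view* consist of the signals, private coins, calls and answers of all $L+1$ runs, together with the types of all vertices that occur in the training runs. The view determines $G(T)$.

Say that a vertex is *drawn* if it is one of the initial signals of a run, or one of the $N-1$ unconditioned signals returned by a call. Each drawn string is uniform and independent of $\theta$ and of everything before it. A *collision* occurs if a vertex drawn in the final run has already occurred, either in a training run or earlier in the final run, whether it was drawn or named there. Each run involves at most $N(Q+1)$ vertices. By (3),

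$$\Pr[\text{collision}]\le(L+1)N^2(Q+1)^2\,2^{-n}\le2^{-7}.$$

Fix a view with no collision. Every call of the final run attaches new vertices to the vertex it names, so these calls form a forest. The vertex $(o(r),x_{o(r)})$ is the root of a sample tree in this forest, with at most $Q$ calls. All vertices of that tree were drawn in the final run. They therefore occur in no other tree and in no training run.

Each call is chosen as a function of earlier parts of the view. As a function of $\theta$, the probability of the view is thus a constant times $\prod_c(1+z_cg_c)$, taken over all calls, times the indicator that $\theta$ matches the revealed types. The only factors that involve types in our tree are those of its own calls. Given the view, these types therefore follow the posterior of the tree.

Proposition 4.2 gives $|\mathbb E[s_r\mid\text{view}]|\le Q\lambda_r$. Adding the probability of a collision,

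$$\mathbb E[s_rG(T)]\le Q\lambda_r+2^{-7}.$$

Together with (4), this proves the proposition. ∎

**Corollary 4.4.** Suppose a sampling protocol satisfies the hypotheses of Proposition 4.3. Suppose also that, for every $\theta$, its law of $(x,T)$ on $D_\theta$ is within $\zeta$ in total variation of the law under some protocol with bias at least $\beta$. Then

$$Q\lambda_r\ge\beta-2\zeta-\tfrac1{64}.$$

*Proof.* For each $\theta$, take a guess $G$ that attains the bias of the second protocol. The quantity $s_rG(T)$ is a $\pm1$-valued function of $(x,T)$, so its expectations under the two protocols differ by at most $2\zeta$. Thus $B(\theta)\ge\beta-2\zeta$ for every $\theta$, and Proposition 4.3 applies. ∎

## 5 Main Lower Bound

It remains to choose weights for which agreement forces a large bias. The arguments in Sections 5.1 and 5.2 hold for every table and every protocol, regardless of cost or length.

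### 5.1 Consequences of Agreement

Suppose a protocol reaches $(\varepsilon,1/4)$-agreement on a chain prior. Stop it at the step where it does so. Stopping cannot increase the bias, since a guess is free to ignore later bits.

Call a transcript $t$ *good* if, given $T=t$, all opinions are within $\varepsilon$ of one another with probability at least $2/3$. For a fixed transcript $t$, write

$$p_j=\mathbb E[s_j\mid T=t],\qquad V_i(u)=\mathbb E[z\mid x_i=u,\ T=t].$$

Then $p_0=1$ and $V_i(x_i)=2E_i-1$. By the rectangle property and (1),

$$V_i(u)=\sum_{j=1}^ra_j\,\hat s_{j-1}\hat s_j,\qquad \hat s_j=\begin{cases}\theta_j(u)&\text{if } j\ge1\text{ and }o(j)=i,\\ p_j&\text{otherwise.}\end{cases} \tag{5}$$

**Lemma 5.1.** The transcript is good with probability at least $1/4$. For each good $t$ there are sets of signals $W_1,\dots,W_N$ such that:

1. $|V_i(u)-V_i(u')|\le4\varepsilon$ for all $u,u'\in W_i$.
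2. If $\theta_j$ is constant on $W_{o(j)}$, then $|p_j|\ge1/3$.

*Proof.* The conditional probability of disagreement given $T$ has mean at most $1/4$. By Markov's inequality, it exceeds $1/3$ with probability at most $3/4$.

Fix a good $t$ and an agent $i$, and choose any $k\ne i$. The signals $x_i$ and $x_k$ are independent given $t$. So there is a value of $x_k$ for which $|E_i-E_k|\le\varepsilon$ holds with conditional probability at least $2/3$ over $x_i$. Let $W_i$ be the set of signals $x_i$ for which it holds.

On $W_i$ the opinion $E_i$ varies by at most $2\varepsilon$, which gives the first claim. A sign that is constant on an event of probability at least $2/3$ has mean at least $1/3$ in absolute value, which gives the second. ∎

### 5.2 Forced Disclosure

Let $N=2$ and $\varepsilon\le1/88$. Agent 1 owns the odd levels and agent 2 owns the even levels. Set

$$r=\Big\lfloor\log_8\frac1{11\varepsilon}\Big\rfloor,\qquad a_j=8^{-j}.$$

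These weights meet the conditions of Section 4.1, and each is at least $11\varepsilon$. Each weight is also much larger than all later weights combined. As a result, nothing the agents say about later levels can offset the earliest level that is still undisclosed.

**Proposition 5.2.** Every protocol that reaches $(\varepsilon,1/4)$-agreement on one of these priors has bias at least $1/12$.

*Proof.* Fix a good transcript. We show by induction on $j$ that $\theta_j$ is constant on $W_{o(j)}$. By Lemma 5.1, this also gives $|p_j|\ge1/3$.

Assume the claim for all earlier levels, and recall that $p_0=1$. Let $i=o(j)$. Suppose that $u,u'\in W_i$ satisfy $\theta_j(u)\ne\theta_j(u')$. We compare the terms of (5) at $u$ and $u'$.

- The terms with index below $j$ are equal, because agent $i$'s earlier signs are constant on $W_i$.
- The terms with index $j$ differ by $2a_j|p_{j-1}|\ge\frac23a_j$.
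- The terms with index above $j$ differ in total by at most $2\sum_{k>j}a_k\le\frac27a_j$.

Therefore

$$|V_i(u)-V_i(u')|\ge\frac8{21}a_j\ge\frac{88}{21}\varepsilon>4\varepsilon,$$

which contradicts Lemma 5.1. This completes the induction.

We conclude that $|p_r|\ge1/3$ for every good transcript. Good transcripts have probability at least $1/4$, so the bias is at least $1/12$. ∎

### 5.3 Proof of the Lower Bound

**Theorem 5.3.** Let $\varepsilon\le1/88$ and $r=\lfloor\log_8(1/(11\varepsilon))\rfloor$. Consider a two-agent sampling protocol of length at most $n-3r^2-25$. If it $\frac1{100}$-simulates $(\varepsilon,1/4)$-agreement on every prior with independent uniform signals, then its cost exceeds

$$\frac1{25}\,2^{r(3r-1)/2}=(1/\varepsilon)^{(1/6-o(1))\log(1/\varepsilon)} .$$

*Proof.* Use the priors of Section 5.2. For these weights,

$$\lambda_r=\prod_{j=1}^r4\cdot8^{-j}=2^{-r(3r-1)/2}.$$

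Suppose the cost $Q$ is at most $1/(25\lambda_r)$. Since $\lambda_r\le1/2$, we have $Q+1\le1/\lambda_r$. Hence

$$2\log\big(2(Q+1)\big)\le2+r(3r-1)\le3r^2+1,$$

and condition (3) holds. Proposition 5.2 and Corollary 4.4 give

$$Q\lambda_r\ge\frac1{12}-\frac2{100}-\frac1{64}>\frac1{25},$$

a contradiction. The asymptotic form follows from $r=\frac13\log(1/\varepsilon)-O(1)$. ∎

### 5.4 Communication Usage

Some limit on length is necessary. By announcing both signals in full, the agents agree exactly with $2n$ bits and no calls. Theorem 5.3 permits up to $n-O(\log^2(1/\varepsilon))$ bits. In particular, it covers every protocol whose length is bounded in terms of $\varepsilon$ and $\delta$ alone, since we may take $n$ large. If that length is polynomial in $1/\varepsilon$, we may take $n$ polynomial in $1/\varepsilon$ too. A cost of $\mathrm{poly}(n,1/\varepsilon)$ is then excluded as well.

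The hard priors themselves call for very little communication. Agents who know $\theta$ can announce $s_1,\dots,s_r$, after which both opinions equal $(1+g)/2$. They agree exactly after $r=O(\log(1/\varepsilon))$ bits. The difficulty for bounded agents lies in finding out what to say.

## 6 Many-Agent Variation

With two agents, each agent owns many signs, and her later signs could conceal an earlier one. We prevented this with rapidly decreasing weights, which left room for only $O(\log(1/\varepsilon))$ levels. If every level has its own agent, we can use equal weights and a much longer chain.

Definition 3.1 asks all agents to agree at once. By a union bound, the results below also apply to protocols that guarantee agreement for each pair, at a common step, with failure probability $1/(4N^2)$.

### 6.1 Construction

Let $2\le N\le\varepsilon^{-1/2}/48$. Set

$$r=N,\qquad o(j)=j,\qquad a_j=a=12N\varepsilon .$$

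The weights sum to $12N^2\varepsilon<1/4$, so they meet the conditions of Section 4.1. Also $4a\le\sqrt\varepsilon$, and hence $\lambda_r\le\varepsilon^{N/2}$.

### 6.2 Intuition

Once the sign of agent $j-1$ is partly known, the opinion of agent $j$ depends on her own sign. To agree with the others she must then disclose it, unless the effect of agent $j+1$ cancels the effect of agent $j-1$. But cancellation requires that the sign of agent $j+1$ be known about as well as that of agent $j-1$. In both cases the disclosure moves further along the chain.

### 6.3 Lower Bound Results

**Proposition 6.1.** Every protocol that reaches $(\varepsilon,1/4)$-agreement on one of these priors has bias at least $1/24$.

*Proof.* Fix a good transcript and put $p_{N+1}=0$. By (5),

$$V_j(u)=a\,(p_{j-1}+p_{j+1})\,\theta_j(u)+\text{a term that does not depend on }u.$$

Lemma 5.1 leaves two possibilities for each $j\in\{1,\dots,N\}$.

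1. If $\theta_j$ is constant on $W_j$, then $|p_j|\ge1/3$.
2. Otherwise $2a\,|p_{j-1}+p_{j+1}|\le4\varepsilon$, so $|p_{j+1}|\ge|p_{j-1}|-\frac1{6N}$.

Let $h_j=\max\{|p_j|,|p_{j+1}|\}$, so that $h_0=1$. In the first case $h_j\ge1/3$. In the second case $h_j\ge h_{j-1}-\frac1{6N}$. By induction,

$$h_j\ge\frac13-\frac j{6N}.$$

Thus $|p_N|=h_N\ge1/6$ for every good transcript. Good transcripts have probability at least $1/4$, so the bias is at least $1/24$. ∎

**Theorem 6.2.** Let $2\le N\le\varepsilon^{-1/2}/48$. Consider an $N$-agent sampling protocol of length at most $n-(N+1)\log(1/\varepsilon)-24$. If it $\frac1{100}$-simulates $(\varepsilon,1/4)$-agreement on every prior with independent uniform signals, then its cost exceeds $\varepsilon^{-N/2}/200$.

*Proof.* Suppose the cost $Q$ is at most $\varepsilon^{-N/2}/200$. Then $N(Q+1)\le\varepsilon^{-(N+1)/2}$, so condition (3) holds. Proposition 6.1 and Corollary 4.4 give

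$$Q\,\varepsilon^{N/2}\ge Q\lambda_r\ge\frac1{24}-\frac2{100}-\frac1{64}>\frac1{200},$$

a contradiction. ∎

Taking $N=\lfloor\varepsilon^{-1/2}/48\rfloor$ gives a lower bound of $\exp\big(\Omega(\varepsilon^{-1/2}\log(1/\varepsilon))\big)$ calls for every public protocol. We do not know whether an exponential lower bound for all protocols already holds with two agents.
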